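\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Travelling dislocations in the Frenkel-Kontorova chain at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dislocation gliding steadily through the Frenkel-Kontorova chain is a travelling wave which begins in one well of the on-site potential and ends in another. Known constructions require an almost piecewise quadratic potential or a chain close to its continuum limit. We prove existence for every value of the coupling constant, for a class of potentials which contains the sinusoidal one and involves neither smallness nor symmetry. The waves converge exponentially to anharmonic wave trains in adjacent wells. They exist at all speeds slightly below an explicit critical speed, and at no speed equal to or above it. In the same regime, any sequence of slips between wells can be prescribed. For arbitrary even potentials we also obtain heteroclinic waves in an explicit range of speeds, which is partly subsonic if the coupling is not too weak. The main idea is to organise the construction around the maxima of the potential instead of its minima.
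\end{abstract}

\section{Introduction}

The chain of Frenkel and Kontorova~\cite{FK} is the simplest atomistic description of a dislocation. Atoms of unit mass are joined by linear springs of stiffness $\gamma>0$ and move in a periodic potential $g$,
\begin{equation*}
\ddot\upsilon_j=\gamma(\upsilon_{j+1}-2\upsilon_j+\upsilon_{j-1})-g'(\upsilon_j),\qquad j\in\ZZ .
\end{equation*}
In the original model $g$ is sinusoidal. Motion at constant speed $c>0$ means $\upsilon_j(t)=u(j-ct)$, and the profile then obeys
\begin{equation}\label{eq:main}
c^2u''-\gamma\Delta_Du+g'(u)=0,
\end{equation}
where $\Delta_Du(x):=u(x+1)-2u(x)+u(x-1)$. A moving dislocation is a solution which lies in one well of $g$ far to the left and in another far to the right. As it resonates with phonons, it is expected to keep oscillating in these wells, and this is seen numerically~\cite{SZE}.

Most of what is known about such solutions derives from piecewise quadratic potentials, for which~\eqref{eq:main} can be treated by Fourier transform. We mention Atkinson and Cabrera~\cite{AC}, Kresse and Truskinovsky~\cite{KT}, and the existence proof of Kreiner and Zimmer~\cite{KZ11}. Buffoni, Schwetlick and Zimmer rounded off the cusp between the wells in~\cite{BSZ17}, where they conjecture that existence also holds for the sinusoidal potential with similar parameters. In~\cite{BSZ19}, the starting point of the present paper, they allow slightly anharmonic wells, building on the centre manifold theory of Iooss and Kirchg\"assner~\cite{IK}. In a different perturbative regime, near the continuum limit and the speed of sound, Iooss and Pelinovsky~\cite{IP} obtain connections between wave trains under generic assumptions on a reduced fourth-order equation. Finally, the fast heteroclinic waves found variationally in~\cite{KZ09} join two \emph{maxima} of the sinusoidal potential, so they are not dislocations in the above sense.

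We show that moving dislocations exist for \emph{every} $\gamma>0$, provided the curvature of $g$ is most negative at its maxima. This includes the original model for all values of its parameters. The solutions are heteroclinic orbits between periodic wave trains, and we determine the supremum $c_*$ of all possible speeds exactly (Theorem~\ref{theo:main}). They belong to a family of waves which realises every itinerary through the wells (Theorem~\ref{theo:itinerary}). A second, independent construction applies to all even potentials in an explicit range of speeds (Theorem~\ref{theo:even}). It proves the conjecture of~\cite{BSZ17}.

Linearising~\eqref{eq:main} at the bottom of a well leads to a resonant operator. We linearise at a maximum instead. For $c\geq c_*$ the resulting operator has a positive inverse, whatever the size of $\gamma$, and~\eqref{eq:main} satisfies a comparison principle. This excludes dislocations, but it also gives complete control of a monotone kink joining two maxima. Just below $c_*$ the tails of this kink oscillate slowly. As a consequence, a solution can either cross a maximum or turn back in front of it, at one and the same value of the first integral. A dislocation is a chain of kinks and antikinks which crosses once and turns back on all other occasions.

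Several ideas have well-known precursors. The passage from monotone kinks to multi-transition solutions at a double eigenvalue occurs in the extended Fisher-Kolmogorov equation, see Peletier and Troy~\cite{PT} and Kalies and VanderVorst~\cite{KV}; the role of complex eigenvalues goes back to Devaney~\cite{De}. Factorising the linear part, and restricting critical values by a first integral, are also standard for fourth-order equations~\cite{PT}. Our gluing argument is a variant of Lin's method~\cite{Lin}, which was extended to advance-delay equations in~\cite{HVL}. We also use the sliding method~\cite{BN}. For first integrals of nonlocal equations in general, see~\cite{BS}. No theorem from these works is needed below.

We do not settle existence at low speeds. The waves in Theorem~\ref{theo:main} are supersonic, and for those in Theorem~\ref{theo:even} we prove confinement to the wells but not convergence to wave trains. As in~\cite{BSZ19}, there is no external force, and stability is not discussed.

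A plan of the proofs is given at the end of Section~\ref{sec:setting}. Constants denoted by $C$ may depend on $g$ and $\gamma$. In Sections~\ref{sec:family} and~\ref{sec:glue} they are uniform for $c$ close to $c_*$.

\section{Setting and main results}
\label{sec:setting}

We normalise the period to $1$ and place the maxima at the integers. Throughout,
\begin{equation}\label{eq:g}
\begin{gathered}
g\in C^3(\RR),\qquad g(u+1)=g(u),\\
g(0)=0,\qquad g<0\text{ on }(0,1),\qquad a:=-g''(0)>0 .
\end{gathered}
\end{equation}
We call the integers \emph{crests} and the intervals $(k,k+1)$ \emph{wells}. A solution $u\in C^2(\RR)$ of~\eqref{eq:main} is \emph{heteroclinic} if its values lie in a compact subset of one well near $-\infty$, and in a compact subset of a different well near $+\infty$.

The linearisation at a crest and its characteristic function are
\begin{equation*}
Lu:=-c^2u''+\gamma\Delta_Du+au,\qquad D(z):=a+2\gamma(\cosh z-1)-c^2z^2,
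\end{equation*}
so that $Le^{zx}=D(z)e^{zx}$. The function $D$ has a real zero if and only if $c\geq c_*$, where
\begin{equation*}
c_*^2:=\min_{z>0}\frac{a+2\gamma(\cosh z-1)}{z^2}.
\end{equation*}
Note that $c_*$ exceeds the speed of sound $\sqrt\gamma$. Our first two results assume
\begin{equation}\label{eq:H}
g''(u)\geq g''(0)\qquad\text{for all }u\in\RR .
\end{equation}
This holds for the sinusoidal potential $g(u)=\frac{a}{4\pi^2}(\cos2\pi u-1)$.

\begin{theorem}\label{theo:main}
Let $\gamma>0$ be arbitrary, and let $g$ satisfy~\eqref{eq:g} and~\eqref{eq:H}.
\begin{enumerate}
\item\label{it:exist} There is $c_1<c_*$ with the following property. For every $c\in(c_1,c_*)$, equation~\eqref{eq:main} has a nonconstant periodic solution $P\colon\RR\to(0,1)$ and a heteroclinic solution $u\colon\RR\to(-1,1)$ with $\sgn u(x)=\sgn x$ such that, for some $t_\pm\in\RR$,
\begin{align*}
u(x)-P(x-t_+)&\to0\quad\text{as }x\to+\infty,\\
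u(x)+1-P(x-t_-)&\to0\quad\text{as }x\to-\infty .
\end{align*}
The convergence is exponential.
\item\label{it:nonexist} For $c\geq c_*$, equation~\eqref{eq:main} has no heteroclinic solution.
\end{enumerate}
\end{theorem}

The next theorem says that one can decide freely, each time an atom approaches a crest, whether it slips into the next well.

\begin{theorem}\label{theo:itinerary}
In Theorem~\ref{theo:main}, $c_1$ can be chosen such that the following holds for all $c\in(c_1,c_*)$. For every sequence of integers $(k_n)_{n\in\ZZ}$ with $|k_n-k_{n-1}|=1$ there are a solution $u$ of~\eqref{eq:main} and points $x_n$, with $x_{n+1}-x_n$ bounded above and below by positive constants, such that
\begin{enumerate}
\item $u(x_n)$ lies strictly between $k_{n-1}$ and $k_n$, and $|u-k_n|<1$ on $[x_n,x_{n+1}]$;
\item on $[x_n,x_{n+1}]$, the function $u-k_n$ has no zero if $k_{n+1}=k_{n-1}$, and otherwise it has exactly one zero, which is simple.
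\end{enumerate}
\end{theorem}

For even potentials we can dispense with~\eqref{eq:H} and leave the neighbourhood of $c_*$. Let
\begin{equation*}
q:=\sup_{u>0}\frac{g'(u)}u,\qquad\text{so that}\quad 0<q\leq\max g''.
\end{equation*}

\begin{theorem}\label{theo:even}
Let $g$ be even and satisfy~\eqref{eq:g}. Suppose that
\begin{equation}\label{eq:range}
\frac4{\pi^2}(2\gamma+q)\leq c^2<c_*^2 .
\end{equation}
Then, for every sufficiently small $\beta>0$, equation~\eqref{eq:main} has an odd heteroclinic solution with $u'(0)=\beta$ and $0<u(x)<1$ for all $x>0$.
\end{theorem}

The range~\eqref{eq:range} contains subsonic speeds whenever $\gamma>4q/(\pi^2-8)$. The parameters in~\cite{BSZ17,BSZ19} are $\gamma=1$, $c\leq1$ and a well curvature $\alpha=c^2\pi^2/4-2>0$. For these, \eqref{eq:range} holds for every even potential with $g''\leq\alpha$, in particular for the sinusoidal one with $a=\alpha$. More precisely, $q=0.2172\ldots\,a$ in the sinusoidal case. For $\gamma=1$ and the force $g'(u)=-\sin2\pi u$, the theorem covers $1.17\leq c<c_*=1.62\ldots$

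For $b\geq0$, let $X^j_b$ be the Banach space of all $f\in C^j(\RR)$ with
\begin{equation*}
\|f\|_{X^j_b}:=\max_{0\leq i\leq j}\ \sup_{x\in\RR}e^{b|x|}|f^{(i)}(x)|<\infty .
\end{equation*}
We write $\widehat f(z):=\int_\RR e^{zx}f(x)\,dx$. The argument proceeds as follows.

\emph{Step 1: Kinks for $c\geq c_*$.} In Section~\ref{sec:kinks} we construct an increasing solution from the crest $0$ to the crest $1$. Comparison with this kink gives claim~\ref{it:nonexist} of Theorem~\ref{theo:main}.

\emph{Step 2: Continuation below $c_*$.} The kink at $c=c_*$ is nondegenerate and thus belongs to a family $\phi_c$. In Section~\ref{sec:family} we compute the tails of $\phi_c$ and their interaction.

\emph{Step 3: Gluing.} In Section~\ref{sec:glue} we join infinitely many kinks by a contraction argument, choosing each distance such that the first integral vanishes in the gap. The influence of one kink on another decays exponentially along the chain, which gives the convergence to wave trains.

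\emph{Step 4: Even potentials.} In Section~\ref{sec:even} we solve a truncated equation by the Schauder-Tychonoff theorem and use the first integral to show that the truncation is inactive.

\section{Construction of crest-to-crest kinks}
\label{sec:kinks}

\subsection{A first integral and a factorisation}

The identities in this subsection hold for all $c>0$ and do not use~\eqref{eq:H}. With $N(u):=au+g'(u)$, equation~\eqref{eq:main} reads
\begin{equation*}
\sF(u):=Lu-N(u)=-c^2u''+\gamma\Delta_Du-g'(u)=0 .
\end{equation*}
Define
\begin{gather*}
I[u](x):=\int_{x-1}^xu'(s)\bigl(u(s+1)-u(x)\bigr)\,ds=\iint_{s<x<t<s+1}u'(s)u'(t)\,ds\,dt,\\
H[u]:=\frac{c^2}2(u')^2+g(u)-\gamma I[u].
\end{gather*}
Differentiation gives $I[u]'=u'\Delta_Du$ for $u\in C^1$. Hence, for $u\in C^2$,
\begin{equation}\label{eq:dH}
H[u]'=-u'\,\sF(u).
\end{equation}

For real or purely imaginary $\lambda\neq0$, let $K_\lambda(s):=\lambda^{-1}\sinh(\lambda(1-|s|))$ for $|s|\leq1$, and $K_\lambda(s):=0$ otherwise. Integrating by parts twice,
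\begin{equation*}
K_\lambda*(u''-\lambda^2u)(x)=u(x+1)+u(x-1)-2\cosh(\lambda)u(x).
\end{equation*}
This yields the factorisation
\begin{equation}\label{eq:factor}
Lu-D(\lambda)u=(c^2-\gamma K_\lambda*)(\lambda^2u-u''),
\end{equation}
and in particular
\begin{equation}\label{eq:symbol}
D(z)-D(\lambda)=(\lambda^2-z^2)\bigl(c^2-\gamma\widehat K_\lambda(z)\bigr).
\end{equation}
If $K_\lambda\geq0$ and $\gamma\widehat K_\lambda(0)<c^2$, then $c^2-\gamma K_\lambda*$ is inverted on bounded functions by convolution with the finite, even, positive measure
\begin{equation}\label{eq:G}
G_\lambda:=\sum_{j\geq0}\gamma^jc^{-2j-2}K_\lambda^{*j}.
\end{equation}
Here $K_\lambda^{*0}$ is the Dirac mass at $0$.

\subsection{Monotone kinks}

From here to the end of Section~\ref{sec:glue} we assume~\eqref{eq:H}, that is, $N'\geq0$. Since $N'$ vanishes at the integers,
\begin{equation}\label{eq:Nprime}
0\leq N'(u)\leq C\operatorname{dist}(u,\ZZ).
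\end{equation}
In the rest of this section, $c\geq c_*$ and $\lambda$ is the smallest positive zero of $D$.

\begin{lemma}\label{lem:E}
For $0\leq b<\lambda$, the operator $L\colon X^2_b\to X^0_b$ is an isomorphism. Its inverse is convolution with an even, integrable, everywhere positive function $E$. If $u\leq w$ are bounded solutions of~\eqref{eq:main}, then $u\equiv w$ or $u<w$ everywhere.
\end{lemma}

\begin{proof}
As $D(b)>0$, \eqref{eq:symbol} gives $\gamma\widehat K_\lambda(b)<c^2$. Thus $\int e^{b|x|}dG_\lambda\leq2/(c^2-\gamma\widehat K_\lambda(b))$. By~\eqref{eq:factor}, the first two claims hold with $E=(2\lambda)^{-1}e^{-\lambda|\cdot|}*G_\lambda$. Bounded solutions belong to $X^2_0$, so $w-u=E*(N(w)-N(u))$ with $N(w)-N(u)\geq0$. If $w-u$ vanishes at one point, then $N(w)\equiv N(u)$ and hence $w\equiv u$.
\end{proof}

\begin{proposition}\label{prop:kink}
Equation~\eqref{eq:main} has a solution $\phi$ with $\phi'>0$, $\phi(-\infty)=0$ and $\phi(+\infty)=1$. Moreover, $\phi'\in X^2_b$ for all $b\in[0,\lambda)$.
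\end{proposition}

\begin{proof}
We solve $H[\phi]=0$ for the slope $p=\phi'$ as a function of $v=\phi$. For a positive measurable function $p$ on $(0,1)$, let $A[p](v)$ be the area of
\begin{equation*}
\Bigl\{(v_1,v_2):\ 0<v_1<v<v_2<1,\ \int_{v_1}^{v_2}\frac{dw}{p(w)}<1\Bigr\}.
\end{equation*}
This is nondecreasing in $p$ and Lipschitz continuous in $v$. Set $d(v):=\min(v,1-v)$. If $p\leq\lambda d$, the set is contained in $\{0<v_1<v<v_2<e^\lambda v_1\}$, whose area is $(\cosh\lambda-1)v^2$. The same argument applies at the end point $1$, so $A[p]\leq(\cosh\lambda-1)d^2$. Also $-g\leq ad^2/2$ by~\eqref{eq:H}.

Define positive functions $p_j$ by
\begin{equation*}
\frac{c^2}2p_0^2=-g,\qquad\frac{c^2}2p_{j+1}^2=-g+\gamma A[p_j].
\end{equation*}
Since $a/2+\gamma(\cosh\lambda-1)=c^2\lambda^2/2$, induction shows that $p_j\leq p_{j+1}\leq\lambda d$. The sets defining $A[p_j]$ increase to the one defining $A[p]$, where $p:=\lim p_j$. Hence $\frac{c^2}2p^2=-g+\gamma A[p]$, and $p$ is locally Lipschitz. By~\eqref{eq:g} there is $b_0>0$ with $b_0d\leq p_0\leq p\leq\lambda d$.

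The solution of $\phi'=p(\phi)$, $\phi(0)=1/2$, is therefore defined on $\RR$, increases from $0$ to $1$, and has $\phi'\in X^0_{b_0}$. A change of variables gives $I[\phi]=A[p](\phi)$, so $H[\phi]=0$. This identity shows that $\phi\in C^2$, and~\eqref{eq:dH} gives $\sF(\phi)=0$.

Finally, $\phi'=E*(N'(\phi)\phi')$. If $\phi'\in X^0_b$ with $b>0$, then $N'(\phi)\phi'\in X^0_{2b}$ by~\eqref{eq:Nprime}. Finitely many applications of Lemma~\ref{lem:E} prove the last claim.
\end{proof}

\subsection{Proof of claim~\ref{it:nonexist} of Theorem~\ref{theo:main}}

Suppose that $u$ is heteroclinic. After reflecting $x$ if necessary and adding an integer to $u$,
\begin{equation}\label{eq:limits}
\limsup_{x\to-\infty}u<0<\liminf_{x\to+\infty}u\leq\limsup_{x\to+\infty}u<1 .
\end{equation}
Let $k\geq0$ be the integer with $k\leq\sup u<k+1$, and consider the solutions $w_s:=k+\phi(\cdot-s)$. They decrease with $s$, and $w_s\geq u$ when $s$ is very negative. For each $s$, the difference $w_s-u$ is bounded below by a positive constant near $\pm\infty$. Thus, by Lemma~\ref{lem:E}, $w_s\geq u$ implies $\inf(w_s-u)>0$. The set of all $s$ with $w_s\geq u$ is therefore open and closed, and so equals $\RR$.

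Letting $s\to\infty$ gives $u\leq k$, and then $u<k$ by Lemma~\ref{lem:E}. For $k=0$ this contradicts~\eqref{eq:limits}. For $k\geq1$, together with~\eqref{eq:limits} it gives $\sup u<k$, again a contradiction. \qed

\section{Properties of the family $\phi_c$}
\label{sec:family}

In this section and the next, $\lambda$ and $\phi_*$ are the zero of $D$ and the kink obtained above for $c=c_*$, while $c<c_*$ is close to $c_*$. By Lemma~\ref{lem:roots} there is $\delta\in(0,\lambda/4]$ such that the only zeros of $D$ with $|\Re z|\leq\lambda+\delta$ are $\pm z_c$ and $\pm\bar z_c$, where
\begin{equation*}
z_c=\mu+i\omega,\qquad\omega>0,\qquad z_c\to\lambda\quad\text{as }c\uparrow c_* .
\end{equation*}
We write $D(z)=(z-z_c)(z-\bar z_c)h(z)$. We fix $b:=\lambda-\delta/20$ and an even function $\psi\in C_c^\infty((-1,1))$ with $\psi\geq0$, $\psi\not\equiv0$.

\begin{proposition}\label{prop:family}
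For $c$ close to $c_*$, equation~\eqref{eq:main} has a solution $\phi_c$ with $\|\phi_c-\phi_*\|_{X^2_b}\to0$ as $c\to c_*$. For $\sigma=\pm1$, let $\phi^\sigma(x):=\phi_c(\sigma x)$. There are linear maps $M^\sigma\colon X^0_b\to X^2_b$, bounded uniformly in $c$, such that
\begin{equation*}
\bigl(L-N'(\phi^\sigma)\bigr)M^\sigma f-f\in\RR\psi\qquad\text{for all }f\in X^0_b .
\end{equation*}
\end{proposition}

\begin{proof}
First let $c=c_*$ and $V:=N'(\phi_*)\geq0$. Note that $\int V\phi_*'=N(1)-N(0)=a$. Multiplication by $V$ is compact from $X^2_b$ to $X^0_b$, by~\eqref{eq:Nprime} and the Arzel\`a-Ascoli theorem. So $L-V$ is Fredholm of index $0$.

Let $v$ be in its kernel. Subtracting a multiple of $\phi_*'$, we may assume $\int Vv=0$. If $Vv\not\equiv0$, then $Vv$ changes sign, and $|v|=|E*(Vv)|<E*(V|v|)$ everywhere. Multiplying by $V\phi_*'$ and integrating, we find
\begin{equation*}
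\int V\phi_*'|v|<\int V|v|\;E*(V\phi_*')=\int V|v|\phi_*' ,
\end{equation*}
which is absurd. So $v=E*(Vv)=0$. Thus the kernel is $\RR\phi_*'$, and by symmetry of $L$ the range is $\{f:\int f\phi_*'=0\}$.

Since $\int\psi\phi_*'>0$, the derivative with respect to $(r,\Lambda)$ of the $C^1$ map
\begin{equation*}
X^2_b\times\RR\ni(r,\Lambda)\mapsto\Bigl(\sF(\phi_*+r)-\Lambda\psi,\ \int r\psi\Bigr)\in X^0_b\times\RR
\end{equation*}
is an isomorphism at $(0,0)$ for $c=c_*$. The implicit function theorem provides $\phi_c=\phi_*+r$ with $\sF(\phi_c)=\Lambda\psi$. As $H[\phi_c]$ vanishes at $\pm\infty$, \eqref{eq:dH} gives $\Lambda\int\psi\phi_c'=0$, so $\Lambda=0$. The derivative has a uniformly bounded inverse for $c$ near $c_*$. This defines $M^{+1}$, and $M^{-1}$ is obtained by reflection.
\end{proof}

Call a complex number $\zeta$, depending on $c$, \emph{almost positive} if $\Re\zeta$ has a finite positive limit and $\Im\zeta=O(\omega)$ as $c\uparrow c_*$. Products and quotients of such numbers are almost positive, and so are $z_c$ and $h(z_c)$, see Lemma~\ref{lem:roots}. We can write $\zeta=|\zeta|e^{i\omega\theta}$ with $|\theta|\leq C$, and we set
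\begin{equation}\label{eq:T}
T_\zeta(y):=-\frac1\omega\Im\bigl(\zeta e^{-z_cy}\bigr)=|\zeta|\,e^{-\mu y}\,\frac{\sin\omega(y-\theta)}\omega .
\end{equation}
Then $LT_\zeta=0$ and $T_\zeta'=-T_{z_c\zeta}$. For $y\geq0$ we have $|T_\zeta(y)|\leq C(1+y)e^{-\mu y}\leq Ce^{-by}$.

\begin{proposition}\label{prop:tails}
There are almost positive numbers $\zeta^\pm$ such that, with $T^\pm:=T_{\zeta^\pm}$ and for $y\geq0$,
\begin{equation*}
1-\phi_c(y)=T^+(y)+R^+(y),\qquad\phi_c(-y)=T^-(y)+R^-(y),
\end{equation*}
where $R^\pm$ and their first two derivatives are bounded by $Ce^{-(\lambda+\delta)y}$.
\end{proposition}

The proof is given in Appendix~\ref{app:fourier}. The interaction of two tails is measured by the quadratic part of $H$,
\begin{equation*}
Q[v]:=\frac{c^2}2(v')^2-\frac a2v^2-\gamma I[v].
\end{equation*}

\begin{lemma}\label{lem:Q}
Let $\zeta,\zeta'$ be almost positive, $\sigma,\sigma'\in\{\pm1\}$, $\ell>0$ and $v(t)=\sigma T_\zeta(\ell/2+t)+\sigma'T_{\zeta'}(\ell/2-t)$. Then
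\begin{equation*}
Q[v]\equiv-\sigma\sigma'\,T_{\zeta''}(\ell),\qquad\zeta'':=z_c\,h(z_c)\,\zeta\zeta'.
\end{equation*}
\end{lemma}

\begin{proof}
Write $z=z_c$. Then $v=2\Re(Ae^{-zt}+Be^{zt})$ with
\begin{equation*}
A=\frac{i\sigma\zeta}{2\omega}e^{-z\ell/2},\qquad B=\frac{i\sigma'\zeta'}{2\omega}e^{-z\ell/2}.
\end{equation*}
As in~\eqref{eq:dH}, $Q[v]'=-v'Lv=0$. Thus only products of exponentials with opposite exponents contribute to $Q[v]$. The coefficient of $AB$ in $I[v]$ is $2(\cosh z-1)-2z\sinh z$. Using $D(z)=0$, its coefficient in $Q[v]$ is
\begin{equation*}
-c^2z^2-a-2\gamma(\cosh z-1)+2\gamma z\sinh z=zD'(z)=2i\omega zh(z).
\end{equation*}
Therefore $Q[v]=2\Re\bigl(2i\omega zh(z)AB\bigr)=\sigma\sigma'\omega^{-1}\Im(\zeta''e^{-z\ell})$.
\end{proof}

The point of this formula is that $Q[v]$ has a simple zero at a distance $\ell=\pi/\omega+O(1)$, for either sign of $\sigma\sigma'$.

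\section{Existence of a heteroclinic connection}
\label{sec:glue}

We introduce
\begin{equation*}
\ell_*:=\pi/\omega,\qquad\varepsilon:=e^{-b\ell_*/2},\qquad\eta:=e^{-\delta\ell_*/2}.
\end{equation*}
Then $\ell_*\to\infty$ and $\eta\to0$ as $c\uparrow c_*$. For $c$ close to $c_*$ we have $0<\mu-b\leq\delta/10$, and
\begin{equation}\label{eq:scales}
\varepsilon\leq\eta^2,\qquad e^{-(\lambda+\delta)\ell_*/2}\leq\varepsilon\eta,\qquad e^{\mu\ell_*}\varepsilon^2\leq\eta^{-1/5}.
\end{equation}
Fix a sequence $(k_n)$ as in Theorem~\ref{theo:itinerary}. No constant below depends on it. Set
\begin{equation*}
\sigma_n:=k_n-k_{n-1},\qquad\zeta_n:=z_c\,h(z_c)\,\zeta^{\sigma_n}\zeta^{-\sigma_{n+1}}=|\zeta_n|e^{i\omega\theta_n},
\end{equation*}
where superscripts $\pm1$ stand for the labels $\pm$, and $|\theta_n|\leq C$.

The unknown is a sequence $\mathbf w=(r_n,s_n)_{n\in\ZZ}$ in the closed unit ball $\mathcal B$ of $\ell^\infty(\ZZ,X^2_b\times\RR)$, the product carrying the sum norm. It determines distances, positions and perturbed kinks,
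\begin{equation*}
\ell_n:=\ell_*+\theta_n+s_n,\qquad x_0:=0,\quad x_{n+1}-x_n=\ell_n,\qquad\Phi_n:=\phi^{\sigma_n}+\eta r_n ,
\end{equation*}
as well as the midpoints $\bar x_n:=x_n+\ell_n/2$. Our ansatz is
\begin{multline}\label{eq:ansatz}
u(x):=k_n+\sum_{m\leq n}\bigl(\Phi_m(x-x_m)-\Phi_m(+\infty)\bigr)\\
+\sum_{m>n}\bigl(\Phi_m(x-x_m)-\Phi_m(-\infty)\bigr).
\end{multline}
The series converge in $C^2_{\mathrm{loc}}(\RR)$, and the right-hand side is independent of $n$. We have
\begin{equation}\label{eq:Fu}
\sF(u)=\sum_m\sF(\Phi_m)(\cdot-x_m)-\sR,\qquad\sR:=g'(u)-\sum_mg'\bigl(\Phi_m(\cdot-x_m)\bigr).
\end{equation}

We distribute $\sR$ among the kinks. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. The functions $\chi_n:=\chi(\cdot-\bar x_{n-1})-\chi(\cdot-\bar x_n)$ sum to $1$. Set
\begin{equation*}
f_n:=(\chi_n\sR)(x_n+\cdot)+g'(\Phi_n)-g'(\phi^{\sigma_n})-\eta g''(\phi^{\sigma_n})r_n .
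\end{equation*}
If $\eta r_n=M^{\sigma_n}f_n$ for all $n$, then $\sF(\Phi_n)=(\chi_n\sR)(x_n+\cdot)+\Lambda_n\psi$ with some $\Lambda_n\in\RR$, and~\eqref{eq:Fu} becomes
\begin{equation}\label{eq:mult}
\sF(u)=\sum_n\Lambda_n\psi(\cdot-x_n).
\end{equation}

To remove the multipliers $\Lambda_n$ we require $H[u](\bar x_n)=0$. By Proposition~\ref{prop:tails}, the leading part of $u(\bar x_n+t)-k_n$ is
\begin{equation}\label{eq:vn}
v_n(t):=-\sigma_nT^{\sigma_n}(\ell_n/2+t)+\sigma_{n+1}T^{-\sigma_{n+1}}(\ell_n/2-t).
\end{equation}
Lemma~\ref{lem:Q} and~\eqref{eq:T} give
\begin{equation}\label{eq:Qn}
Q[v_n]=-\sigma_n\sigma_{n+1}|\zeta_n|\,e^{-\mu\ell_n}\,\frac{\sin\omega s_n}\omega .
\end{equation}
With $e_n:=H[u](\bar x_n)-Q[v_n]$, we are thus led to the map $\Gamma=(\Gamma_n)_{n\in\ZZ}$,
\begin{equation*}
\Gamma_n(\mathbf w):=\Bigl(\frac1\eta M^{\sigma_n}f_n,\ \frac1\omega\arcsin\frac{\sigma_n\sigma_{n+1}\,\omega\,e^{\mu\ell_n}e_n}{|\zeta_n|}\Bigr).
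\end{equation*}

We need to compare different itineraries as well as different unknowns. Objects belonging to a second sequence $(\tilde k_n)$ and a second element $\tilde{\mathbf w}\in\mathcal B$ carry a tilde, and we put
\begin{equation*}
d_m:=\|r_m-\tilde r_m\|_{X^2_b}+|s_m-\tilde s_m|+|\sigma_m-\tilde\sigma_m|,\qquad\bar d_n:=\sup_m2^{-|m-n|}d_m .
\end{equation*}

\begin{lemma}\label{lem:contraction}
For $c$ close to $c_*$, the map $\Gamma$ is well defined on $\mathcal B$, and for all $n$
\begin{equation*}
\|\Gamma_n(\mathbf w)\|\leq C\eta^{4/5},\qquad\|\Gamma_n(\mathbf w)-\tilde\Gamma_n(\tilde{\mathbf w})\|\leq C\eta^{4/5}\,\bar d_n .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $n$. If $(\sigma_n,\sigma_{n+1})\neq(\tilde\sigma_n,\tilde\sigma_{n+1})$, then $\bar d_n\geq1$ and the second estimate follows from the first. So we assume that these pairs agree. We say that a quantity is $\sO(\rho)$ if it is bounded by $C\rho$ and its values for the two sets of data differ by at most $C\rho\,\bar d_n$.

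Step 1. Let $J:=\{y:|y|\leq\ell_*/2+C_0\}$, with a constant $C_0$ such that $J$ always contains $[-\ell_{n-1}/2-1,\ell_n/2+1]$. For $y\in J$ and $m\neq n$, let $\tau_m(y)$ be the $m$th summand of~\eqref{eq:ansatz} at $x=x_n+y$. All distances are $\ell_*+O(1)$. Hence $\tau_m$ and its first two derivatives are bounded by
\begin{equation*}
Ce^{-b|y+x_n-x_m|}\leq C\varepsilon(C\varepsilon^2)^{|m-n|-1}\leq C\varepsilon\,8^{-|m-n|}.
\end{equation*}
Since $|\ell_m-\tilde\ell_m|\leq C(d_m+d_{m+1})$, the shifts $x_m-x_n$ and $\tilde x_m-\tilde x_n$ differ by at most $C2^{|m-n|}\bar d_n$. Also $d_m\leq2^{|m-n|}\bar d_n$. Changing first $\Phi_m$ and then the shift, we obtain
\begin{equation}\label{eq:tau}
\tau_m=\sO\bigl(\varepsilon\,4^{-|m-n|}\bigr)\quad\text{in }C^1(J).
\end{equation}
For $m\notin\{n,n+1\}$ and $|y-\ell_n/2|\leq1$, the same argument gives~\eqref{eq:tau} with $\varepsilon^3$ in place of $\varepsilon$.

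Step 2. By periodicity of $g$, for $y\in J$,
\begin{equation*}
\sR(x_n+y)=g'\Bigl(\Phi_n+\sum_{m\neq n}\tau_m\Bigr)-g'(\Phi_n)-\sum_{m\neq n}g'(\tau_m).
\end{equation*}
Regard this as a function of the values $\Phi_n$ and $\tau_m$. It vanishes when all $\tau_m$ do. Its derivative with respect to $\Phi_n$ is bounded by $C\varepsilon$. Its derivative with respect to $\tau_m$ is a difference of two values of $g''$, both taken within $Ce^{-b|y|}$ of an integer, because $\varepsilon\leq Ce^{-b|y|}$ on $J$. This derivative is thus bounded by $Ce^{-b|y|}$.

With~\eqref{eq:tau} we get $\sR(x_n+y)=\sO(\varepsilon e^{-b|y|})$. The function $\chi_n(x_n+\cdot)$ is $\sO(1)$ and supported in $J$. The remaining part of $f_n$ is a second-order Taylor remainder. Therefore $f_n=\sO(\varepsilon+\eta^2)$ in $X^0_b$, and by~\eqref{eq:scales} the first component of $\Gamma_n$ is $\sO(\eta)$.

Step 3. Write $u(\bar x_n+t)-k_n=v_n(t)+w_n(t)$ for $|t|\leq1$. Then $v_n=\sO(\varepsilon)$ in $C^1([-1,1])$. The function $w_n$ consists of two remainders $R^\pm$ and the correctors $\eta r_n$, $\eta r_{n+1}$, all evaluated at distance $\ell_n/2\pm t$ from their centres, and of the $\tau_m$ with $m\notin\{n,n+1\}$. Proposition~\ref{prop:tails}, \eqref{eq:scales} and Step~1 give $w_n=\sO(\varepsilon\eta)$ in $C^1([-1,1])$. Here the bounds on second derivatives control the dependence on $\ell_n$.

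Now $v\mapsto Q[v](0)$ is a bounded quadratic form on $C^1([-1,1])$. Moreover $H[k_n+v]-Q[v]=g(v)+av^2/2$, and this function of $v$ has derivative $O(v^2)$. Hence $e_n=\sO(\varepsilon^2\eta+\varepsilon^3)=\sO(\varepsilon^2\eta)$. By~\eqref{eq:scales}, $e^{\mu\ell_n}e_n=\sO(\eta^{4/5})$. So the second component of $\Gamma_n$ is well defined and is $\sO(\eta^{4/5})$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{theo:itinerary}}

Take $c$ so close to $c_*$ that $C\eta^{4/5}\leq1/2$ in Lemma~\ref{lem:contraction}. Then $\Gamma$ has a unique fixed point in $\mathcal B$. The corresponding function $u$ satisfies~\eqref{eq:mult}, and $H[u](\bar x_n)=0$ for all $n$ by~\eqref{eq:Qn}.

For each fixed $Y$, uniformly in $n$ and in the itinerary,
\begin{equation}\label{eq:core}
u(x_n+y)-\min(k_{n-1},k_n)-\phi_*(\sigma_ny)\to0\quad\text{in }C^1([-Y,Y])
\end{equation}
as $c\uparrow c_*$. In particular, $\sigma_nu'>0$ on $[x_n-1,x_n+1]$. Integrating~\eqref{eq:dH} over $[\bar x_{n-1},\bar x_n]$ gives $\Lambda_n\int\psi(y)u'(x_n+y)\,dy=0$. Thus all $\Lambda_n$ vanish, and $u$ solves~\eqref{eq:main}.

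It remains to determine the shape of $u$. For $0\leq y\leq\ell_n/2$ we have $\eta e^{-by}\leq Ce^{-\mu y}$, and the kinks with $m\notin\{n,n+1\}$ contribute at most $C\varepsilon^2e^{-by}$. Hence
\begin{equation*}
u(x_n+y)-k_n=-\sigma_nT^{\sigma_n}(y)+\sigma_{n+1}T^{-\sigma_{n+1}}(\ell_n-y)+O(e^{-\mu y}),
\end{equation*}
and this formula may be differentiated once. Let $\zeta$ be one of $\zeta^\pm$, $z_c\zeta^\pm$. If the constant $Y$ is large, then~\eqref{eq:T} and $\ell_n=\pi/\omega+O(1)$ show that
\begin{equation*}
T_\zeta(y)\geq C^{-1}ye^{-\mu y}\quad\text{and}\quad T_\zeta(\ell_n-y)\geq0\qquad\text{for }Y\leq y\leq\ell_n/2 .
\end{equation*}
After increasing $Y$, independently of $c$, we thus have $|u-k_n|<1$ on $[x_n+Y,\bar x_n]$, and there
\begin{equation}\label{eq:shape}
\sigma_n(u-k_n)<0\ \text{ if }\sigma_{n+1}=-\sigma_n,\qquad\sigma_nu'>0\ \text{ if }\sigma_{n+1}=\sigma_n .
\end{equation}
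The same holds on $[\bar x_n,x_{n+1}-Y]$, by exchanging the roles of the two kinks. With $Y$ now fixed, \eqref{eq:core} shows that, for $c$ close to $c_*$, on $[x_n-Y,x_n+Y]$ we have $\sigma_nu'>0$ and $u$ lies strictly between $k_{n-1}$ and $k_n$. So $|u-k_n|<1$ and~\eqref{eq:shape} hold on all of $[x_n,x_{n+1}]$, and both claims follow. \qed

\subsubsection*{Proof of claim~\ref{it:exist} of Theorem~\ref{theo:main}}

For the fixed points belonging to two itineraries, Lemma~\ref{lem:contraction} gives $d_m\leq\frac12\bar d_m+|\sigma_m-\tilde\sigma_m|$. Since $2^{-|m-n|}\bar d_m\leq\bar d_n$, it follows that
\begin{equation}\label{eq:local}
\bar d_n\leq2\sup_m2^{-|m-n|}|\sigma_m-\tilde\sigma_m| .
\end{equation}

Let $\tilde k_n=0$ for even $n$ and $\tilde k_n=1$ for odd $n$, and call the corresponding solution $P$. The construction commutes with shifts of the index. By uniqueness, the fixed point is therefore $2$-periodic in $n$, and $P$ has period $\tilde\ell_0+\tilde\ell_1$. By Theorem~\ref{theo:itinerary} it takes values in $(0,1)$, and by~\eqref{eq:core} it is not constant.

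Now let $k_n=\tilde k_n$ for $n\geq0$ and $k_n=-\tilde k_n$ for $n<0$, with solution $u$. Then $k_{n+1}\neq k_{n-1}$ only for $n=0$. So $|u|<1$ and $u$ has a single zero, at which it passes from negative to positive values.

The signs $\sigma_m$ and $\tilde\sigma_m$ agree for $m\geq1$. By~\eqref{eq:local}, $\bar d_n\leq C2^{-n}$ for $n\geq1$. Hence $|\ell_n-\tilde\ell_n|\leq C2^{-n}$, and $x_n-\tilde x_n=t_++O(2^{-n})$ for some $t_+$. By~\eqref{eq:ansatz} and~\eqref{eq:tau},
\begin{equation*}
|u(x_n+y)-P(\tilde x_n+y)|\leq C2^{-n}\qquad\text{for }y\in J,\ n\geq1 .
\end{equation*}
As $P'$ is bounded, $u(x)-P(x-t_+)$ decays exponentially as $x\to+\infty$.

For $n\leq0$ we have $k_n=\tilde k_{n+1}-1$. The solution with itinerary $(\tilde k_{n+1}-1)_{n\in\ZZ}$ is a translate of $P-1$, so the same argument applies as $x\to-\infty$. Finally we translate the zero of $u$ to the origin. \qed

\section{An explicit range of speeds for even potentials}
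\label{sec:even}

We now prove Theorem~\ref{theo:even}. Thus $g$ is even, \eqref{eq:range} holds, and~\eqref{eq:H} is no longer assumed. Set
\begin{equation*}
\kappa:=\pi/2,\qquad\alpha:=c^2\kappa^2-2\gamma\geq q,\qquad K:=K_{i\kappa},\qquad G:=G_{i\kappa}.
\end{equation*}
Then $K(s)=\kappa^{-1}\cos\kappa s$ on $[-1,1]$ and $D(i\kappa)=a+\alpha$. By~\eqref{eq:symbol}, $c^2-\gamma\widehat K(0)=\alpha/\kappa^2$, so $G$ has mass $\kappa^2/\alpha$. The factorisation~\eqref{eq:factor} reads
\begin{equation}\label{eq:factor2}
c^2u''-\gamma\Delta_Du+\alpha u=(c^2-\gamma K*)(u''+\kappa^2u).
\end{equation}
The following observation will keep the solution inside the well.

\begin{lemma}\label{lem:barrier}
Let $v\in C^2([x_0-1,x_0+1])$ and $v'(x_0)=0$. If $w:=v''+\kappa^2(v-v(x_0))$ does not change sign on this interval, then $I[v](x_0)\leq0$.
\end{lemma}

\begin{proof}
Since $I[-v]=I[v]$, we may assume $w\geq0$. From $v'(x)=\int_{x_0}^x\cos(\kappa(x-t))w(t)\,dt$ we see that $v'\leq0$ on $[x_0-1,x_0]$ and $v\geq v(x_0)$ on $[x_0,x_0+1]$. The claim follows from the definition of $I$.
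\end{proof}

\subsubsection*{Proof of Theorem~\ref{theo:even}}

\emph{Step 1: A truncated equation.} The function $F(v):=\alpha v-g'(v)$ is nonnegative on $[0,1]$, as $\alpha\geq q$. Since $g$ is even and periodic, $F(v)+F(1-v)=\alpha$. Thus $0\leq F\leq\alpha$ on $[0,1]$. Outside this interval we redefine $F$ to be $0$ for $v<0$ and $\alpha$ for $v>1$. Let $\tilde g(v):=\int_0^v(\alpha t-F(t))\,dt$. Then $\tilde g=g$ on $[0,1]$ and $\tilde g\geq0$ outside $(0,1)$.

Let $\mathcal K$ be the closed convex set of odd $f\in C(\RR)$ with $0\leq f\leq\alpha$ on $[0,\infty)$, with the topology of locally uniform convergence. For odd $f$ and $x>0$,
\begin{equation}\label{eq:odd}
(K*f)(x)=\int_0^\infty\bigl(K(x-t)-K(x+t)\bigr)f(t)\,dt .
\end{equation}
This kernel is nonnegative, and positive if $t>0$ and $|x-t|<1$. So for $f\in\mathcal K$ each term of the series for $w:=G*f$ is nonnegative on $[0,\infty)$, and
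\begin{equation}\label{eq:w}
0\leq w\leq\kappa^2\ \text{ on }[0,\infty),\qquad w\text{ is odd}.
\end{equation}
For $\beta\in[0,1]$, define the odd function
\begin{equation}\label{eq:ivp}
u(x):=\beta\frac{\sin\kappa x}\kappa+\int_0^x\frac{\sin\kappa(x-t)}\kappa\,w(t)\,dt,
\end{equation}
so that $u''+\kappa^2u=w$. Map $f$ to the odd extension of $F(u)|_{[0,\infty)}$. This is a continuous map of $\mathcal K$ into itself. Its image is locally equi-Lipschitz, uniformly in $\beta$, and hence relatively compact. The Schauder-Tychonoff theorem provides a fixed point for each $\beta$.

For a fixed point, \eqref{eq:factor2} shows that $c^2u''-\gamma\Delta_Du+\tilde g'(u)=0$ on $[0,\infty)$. As in~\eqref{eq:dH}, the quantity
\begin{equation*}
\tilde H:=\frac{c^2}2(u')^2+\tilde g(u)-\gamma I[u]
\end{equation*}
is constant on $[0,\infty)$. Evaluation at $0$ gives
\begin{equation}\label{eq:H0}
\tilde H=\frac{c^2}2\beta^2-\gamma\int_0^1u'(1-t)u(t)\,dt .
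\end{equation}
Furthermore $c^2w\geq\gamma K*w$ on $[0,\infty)$. By~\eqref{eq:odd}, positivity of $w$ at one point spreads, so $w>0$ on $(0,\infty)$ unless $f\equiv0$. Since $F'(0+)=\alpha+a>0$, we have $f\not\equiv0$ as soon as $u$ is positive somewhere on $(0,\infty)$. This is the case if $\beta>0$.

\emph{Step 2: A lower bound independent of $\beta$.} This is where $c<c_*$ is used. Take $\alpha'<\alpha+a$, the partial sum $G^{(j)}$ and the function $\xi$ from Lemma~\ref{lem:test}. Translate $\xi$ such that $\xi$ and $G^{(j)}*\xi$ are supported in an interval $(0,R)$. Choose $\alpha''\in(\alpha',\alpha+a)$ and $\rho\in(0,1)$ with $F(v)\geq\alpha''v$ on $[0,\rho]$. We claim that every fixed point with $\beta>0$ satisfies
\begin{equation}\label{eq:lower}
\max_{[0,R]}u\geq\rho .
\end{equation}
Otherwise $f\geq\alpha''u_+$ on $[0,R]$, and
\begin{equation*}
\int\xi w\geq\int(G^{(j)}*\xi)f\geq\frac{\alpha''}{\alpha'}\int(\xi''+\kappa^2\xi)u_+\geq\frac{\alpha''}{\alpha'}\int(\xi''+\kappa^2\xi)u=\frac{\alpha''}{\alpha'}\int\xi w .
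\end{equation*}
This is impossible because $\int\xi w>0$.

\emph{Step 3: $\tilde H<0$ for all fixed points with small $\beta>0$.} If not, a sequence of fixed points with $\beta\downarrow0$ converges to a fixed point with $\beta=0$ and $\tilde H\geq0$, which still satisfies~\eqref{eq:lower}. For this limit, $w>0$ on $(0,\infty)$ by Step~1. Then~\eqref{eq:ivp} gives $u>0$ and $u'>0$ on $(0,1]$. By~\eqref{eq:H0}, $\tilde H<0$, a contradiction.

\emph{Step 4: Confinement.} Let $\beta>0$ and $\tilde H<0$. By~\eqref{eq:ivp}, $u>0$ on $(0,2)$. Suppose that $x_0>0$ is a critical point with $u(x_0)\notin(0,1)$. If $u(x_0)\leq0$, then $x_0\geq2$ and $w-\kappa^2u(x_0)\geq0$ on $[x_0-1,x_0+1]$ by~\eqref{eq:w}. If $u(x_0)\geq1$, then $w-\kappa^2u(x_0)\leq0$ everywhere. In both cases Lemma~\ref{lem:barrier} gives $\tilde H\geq\tilde g(u(x_0))\geq0$. So there is no such critical point.

Consequently, if $u$ had a first positive zero, it would be strictly decreasing from there on. Then $u''=w-\kappa^2u$ would eventually exceed a positive constant, which is incompatible with $u'<0$. In the same way $u$ cannot reach $1$. Hence $0<u<1$ on $(0,\infty)$. Thus $u$ solves~\eqref{eq:main} on $[0,\infty)$ and, being odd, on $\RR$.

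Finally, suppose that $u(y_n)$ tends to $0$ or to $1$ for some $y_n\to\infty$. By~\eqref{eq:main}, $u$ is bounded in $C^3$, so a subsequence of $u(y_n+\cdot)$ converges in $C^2_{\mathrm{loc}}$. The limit $v$ satisfies $v(0)\in\{0,1\}$, $v'(0)=0$, $0\leq v''+\kappa^2v\leq\kappa^2$ and $H[v]=\tilde H<0$. This contradicts Lemma~\ref{lem:barrier}. So $u$ is heteroclinic. \qed

\appendix

\section{Tools from Fourier analysis}
\label{app:fourier}

Here $\lambda$ is the smallest positive zero of $D$ for $c=c_*$, and we use the notation of Section~\ref{sec:family}.

\begin{lemma}\label{lem:roots}
There is $\delta\in(0,\lambda/4]$ such that, for $c<c_*$ close to $c_*$, the zeros of $D$ with $|\Re z|\leq\lambda+\delta$ are four simple nonreal zeros $\pm z_c$, $\pm\bar z_c$, with $z_c\to\lambda$ as $c\uparrow c_*$. On the line $\Re z=\lambda+\delta$ one has $|D(z)|\geq(1+|z|^2)/C$. The number $h(z_c)$ is almost positive.
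\end{lemma}

\begin{proof}
Let first $c=c_*$. Then $D\geq0$ on $\RR$, so $D'(\lambda)=0$, that is, $c_*^2=\gamma\lambda^{-1}\sinh\lambda$. Hence $D''(\lambda)=2\gamma(\cosh\lambda-\lambda^{-1}\sinh\lambda)>0$, and the zeros $\pm\lambda$ are exactly double. By~\eqref{eq:symbol}, $\gamma\widehat K_\lambda(\lambda)=c_*^2$. As $K_\lambda$ is even and positive on $(-1,1)$, we have $|\widehat K_\lambda(z)|<\widehat K_\lambda(\lambda)$ for $|\Re z|\leq\lambda$, $z\neq\pm\lambda$. So $D$ has no other zero in this closed strip.

For $|\Re z|\leq2\lambda$ and all $c$ we have $|D(z)|\geq c^2|z|^2-C$. The strip can therefore be widened by some $\delta>0$ without meeting further zeros. For $c<c_*$ close to $c_*$, Rouch\'e's theorem gives two zeros near each of $\pm\lambda$ and no others. They are not real, since $D>0$ on $\RR$. The lower bound for $|D|$ follows as well.

For the last claim we use the following consequence of Cauchy's estimate. If functions $f_c$ are holomorphic near $\lambda$, real on the real axis, and converge uniformly to a function which is positive at $\lambda$, then $f_c(z_c)$ is almost positive. This applies to $h$, whose limit has the value $D''(\lambda)/2$ at $\lambda$.
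\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
We have $L\phi_c'=S_c:=N'(\phi_c)\phi_c'$, and $|S_c(x)|\leq Ce^{-2b|x|}$ by~\eqref{eq:Nprime}. Since $2b>\lambda+\delta$, the transforms $\widehat S_c$ are holomorphic and uniformly bounded for $|\Re z|\leq\lambda+\delta$. They converge there uniformly to $\widehat S_{c_*}$. As $S_{c_*}\geq0$ and $\int S_{c_*}=a$, we have $\widehat S_{c_*}(\pm\lambda)>0$. So the numbers $\widehat S_c(\pm z_c)$ are almost positive.

Fourier inversion gives
\begin{equation*}
\phi_c'(y)=\frac1{2\pi i}\int_{\Re z=0}\frac{\widehat S_c(z)}{D(z)}e^{-zy}\,dz .
\end{equation*}
We move the contour to $\Re z=\lambda+\delta$. With $D'(z_c)=2i\omega h(z_c)$ and Lemma~\ref{lem:roots}, this yields
\begin{equation*}
\phi_c'(y)=-\frac1\omega\Im\Bigl(\frac{\widehat S_c(z_c)}{h(z_c)}e^{-z_cy}\Bigr)+O\bigl(e^{-(\lambda+\delta)y}\bigr),
\end{equation*}
uniformly in $c$ and $y\in\RR$. Integration over $(y,\infty)$ gives the bounds for $R^+$ and its first derivative, with $\zeta^+:=\widehat S_c(z_c)/(z_ch(z_c))$. The bound for the second derivative follows from $LR^+=-N(\phi_c-1)=O(e^{-2by})$ for $y\geq0$. The left tail is treated in the same way, with $\zeta^-:=\widehat S_c(-z_c)/(z_ch(z_c))$.
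\end{proof}

\section{A test function}

We use the notation of Section~\ref{sec:even}. Let $G^{(j)}$ be the sum of the terms of index at most $j$ in the series~\eqref{eq:G} for $G$. It is supported in $[-j,j]$.

\begin{lemma}\label{lem:test}
If $c<c_*$, there are $j\geq1$, $\alpha'\in(\alpha,\alpha+a)$ and $\xi\in C_c^2(\RR)$ with $\xi\geq0$, $\xi\not\equiv0$ and
\begin{equation*}
0\leq\xi''+\kappa^2\xi\leq\alpha'\,G^{(j)}*\xi\qquad\text{on }\RR .
\end{equation*}
\end{lemma}

\begin{proof}
We take $\xi(x)=(1-x^2/n^2)_+^n$ with a large integer $n\geq12$. By symmetry it suffices to consider $0\leq x<n$. Put $p:=1-x^2/n^2$ and $s:=2x/(np)\geq0$, so that $1/p\leq1+s/2$. Then
\begin{equation}\label{eq:ratio}
\frac{\xi''(x)}{\xi(x)}=\Bigl(1-\frac1n\Bigr)s^2-\frac2{np},\qquad\frac{\xi(x-t)}{\xi(x)}=\Bigl(1+\frac{st}n-\frac{t^2}{n^2p}\Bigr)_+^n .
\end{equation}
The first expression lies between $-3/n$ and $s^2$. This gives the left inequality, and reduces the right one to
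\begin{equation}\label{eq:goal}
\kappa^2+s^2\leq\alpha'\,\frac{(G^{(j)}*\xi)(x)}{\xi(x)} .
\end{equation}

For $s\geq1$ and $t\in[1/4,3/4]$, the second expression in~\eqref{eq:ratio} is at least $(1+s/(8n))^n\geq s^3/C$, with $C$ independent of $n$. As $G^{(j)}\geq\gamma c^{-4}K$, there is $s_0$, independent of $n$, $j$ and $\alpha'>\alpha$, such that~\eqref{eq:goal} holds whenever $s\geq s_0$.

Since $c<c_*$, we have $D>0$ on $\RR$, and~\eqref{eq:symbol} gives $(\kappa^2+s^2)(c^2-\gamma\widehat K(s))<\alpha+a$. As $j\to\infty$, the continuous functions $\widehat{G^{(j)}}(s)$ increase to $1/(c^2-\gamma\widehat K(s))$ where the denominator is positive, and to $+\infty$ elsewhere. By compactness there are $j$ and $\alpha'\in(\alpha,\alpha+a)$ with $\kappa^2+s^2<\alpha'\widehat{G^{(j)}}(s)$ on $[0,s_0]$. Finally, the second expression in~\eqref{eq:ratio} differs from $e^{st}$ by $o(1)$ as $n\to\infty$, uniformly for $s\leq s_0$ and $|t|\leq j$. Hence~\eqref{eq:goal} also holds for $s\leq s_0$ if $n$ is large.
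\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} W.~Atkinson and N.~Cabrera. Motion of a Frenkel-Kontorowa dislocation in a one-dimensional crystal. \emph{Phys. Rev.} 138 (1965), A763--A766.

\bibitem{BS} B.~Bakker and A.~Scheel. Spatial Hamiltonian identities for nonlocally coupled systems. \emph{Forum Math. Sigma} 6 (2018), e22.

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{BSZ17} B.~Buffoni, H.~Schwetlick and J.~Zimmer. Travelling waves for a Frenkel-Kontorova chain. \emph{J. Differential Equations} 263 (2017), 2317--2342.

\bibitem{BSZ19} B.~Buffoni, H.~Schwetlick and J.~Zimmer. Travelling heteroclinic waves in a Frenkel-Kontorova chain with anharmonic on-site potential. \emph{J. Math. Pures Appl.} 123 (2019), 1--40; arXiv:1607.08534.

\bibitem{De} R.~L. Devaney. Homoclinic orbits in Hamiltonian systems. \emph{J. Differential Equations} 21 (1976), 431--438.

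\bibitem{FK} J.~Frenkel and T.~Kontorova. On the theory of plastic deformation and twinning. \emph{Acad. Sci. USSR J. Phys.} 1 (1939), 137--149.

\bibitem{HVL} H.~J. Hupkes and S.~M. Verduyn Lunel. Lin's method and homoclinic bifurcations for functional differential equations of mixed type. \emph{Indiana Univ. Math. J.} 58 (2009), 2433--2487.

\bibitem{IK} G.~Iooss and K.~Kirchg\"assner. Travelling waves in a chain of coupled nonlinear oscillators. \emph{Comm. Math. Phys.} 211 (2000), 439--464.

\bibitem{IP} G.~Iooss and D.~E. Pelinovsky. Normal form for travelling kinks in discrete Klein-Gordon lattices. \emph{Physica D} 216 (2006), 327--345.

\bibitem{KV} W.~D. Kalies and R.~C. A.~M. VanderVorst. Multitransition homoclinic and heteroclinic solutions of the extended Fisher-Kolmogorov equation. \emph{J. Differential Equations} 131 (1996), 209--228.

\bibitem{KZ09} C.-F. Kreiner and J.~Zimmer. Heteroclinic travelling waves for the lattice sine-Gordon equation with linear pair interaction. \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 915--931.

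\bibitem{KZ11} C.-F. Kreiner and J.~Zimmer. Existence of subsonic heteroclinic waves for the Frenkel-Kontorova model with piecewise quadratic on-site potential. \emph{Nonlinearity} 24 (2011), 1137--1163.

\bibitem{KT} O.~Kresse and L.~Truskinovsky. Mobility of lattice defects: discrete and continuum approaches. \emph{J. Mech. Phys. Solids} 51 (2003), 1305--1332.

\bibitem{Lin} X.-B. Lin. Using Melnikov's method to solve Silnikov's problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 116 (1990), 295--325.

\bibitem{PT} L.~A. Peletier and W.~C. Troy. \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}. Birkh\"auser, Boston, 2001.

\bibitem{SZE} A.~V. Savin, Y.~Zolotaryuk and J.~C. Eilbeck. Moving kinks and nanopterons in the nonlinear Klein-Gordon lattice. \emph{Physica D} 138 (2000), 267--281.

\end{thebibliography}

\end{document}
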